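\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Isolating a Vertex via Shattering:\\ Totally Unimodular Faces without Matroid Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurjar, Thierauf, and Vishnoi derandomized the Isolation Lemma, using $m^{O(\log m)}$ weight assignments with weights up to $m^{O(\log m)}$, for all $0/1$ polytopes in $\R^m$ whose faces span affine spaces defined by totally unimodular matrices.
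We give a short and elementary proof of their theorem.
The difficult step is a polynomial bound on the number of near-shortest integer vectors in the kernel of a totally unimodular matrix.
Earlier proofs of this bound go through Seymour's decomposition of regular matroids.
We show instead, by computing the trace of a projection, that the supports of any $t$ near-shortest vectors form a Venn diagram with only $O(t^4)$ nonempty cells.
These supports therefore have bounded VC dimension, and the Sauer--Shelah lemma gives the bound.
The argument also extends the theorem to integer matrices with bounded subdeterminants.
\end{abstract}

\section{Introduction}

Give the elements of an $m$-element set independent random weights from $\{1,\dots,2m\}$.
By the Isolation Lemma of Mulmuley, Vazirani, and Vazirani~\cite{MVV87}, any fixed nonempty family of subsets then has a unique lightest member with probability at least $1/2$.
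To derandomize the lemma for a class of families is to write down a short list of assignments of small weights, such that every family in the class has a unique lightest member under one of them.

Lists of quasi-polynomial size were found for perfect matchings in bipartite graphs~\cite{FGT16}, for matroid intersection~\cite{GT17}, and for perfect matchings in general graphs~\cite{ST17}.
Gurjar, Thierauf, and Vishnoi~\cite{GTV} gave a common generalization of the first two results.
Their list works whenever each face of the polytope of the family spans an affine space defined by a totally unimodular (TU) matrix; see Theorem~\ref{thm:main}.
A short argument reduces this theorem to a counting statement: the kernel of a TU matrix contains only polynomially many near-shortest integer vectors.
Nearly all of the work goes into the count.

In~\cite{GTV}, the number of vectors of length less than $3/2$ times the minimum is bounded by $O(m^5)$.
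That proof rests on Seymour's decomposition of regular matroids~\cite{Sey80}, in a refined form due to Truemper.
It runs two weighted inductions along the decomposition, with variants of the bounds of Karger~\cite{Kar93} for cuts and Subramanian~\cite{Sub95} for cycles as base cases.
Later work treats an arbitrary factor~$\alpha$.
The number of circuits of a regular matroid that are within a factor $\alpha$ of the shortest was bounded by $m^{O(\alpha^2)}$ by Gurjar and Vishnoi~\cite{GV}, by $m^{O(\alpha)}$ by Chandrasekaran, Chekuri, and Zhu~\cite{CCZ26}, and by $(O(m))^{2\alpha}$ by Streit~\cite{Str26}.
These three proofs also work on a decomposition tree supplied by Seymour's theorem, and we know of no earlier proof that avoids it.

We prove a polynomial bound for every constant $\alpha$ directly from the matrix; see Theorem~\ref{thm:count}.
The proof uses no matroid theory and no bounds for cuts or cycles.
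Its main observation is that a few short vectors lie in a low-dimensional subspace that again has a TU description, and that such a subspace has few distinct coordinates.
This prevents the supports of short vectors from shattering a large set.
The whole proof of Theorem~\ref{thm:main} quotes only three textbook results: the integrality of polytopes with TU constraints, the Sauer--Shelah lemma, and Bertrand's postulate.

The degree of our polynomial is much larger than in the works above, and we do not recover their exponents.
In the isolation theorem, this degree affects only the constant in the $O(\log m)$, so that theorem is obtained exactly as stated in~\cite{GTV}.

Several ingredients are borrowed.
The reduction from isolation to counting is that of~\cite{GTV}, which follows~\cite{FGT16,GT17}.
The bound on the number of distinct coordinates is Heller's~\cite{Hel57}, and its derivation from the Sauer--Shelah lemma is also known (see~\cite{BC87,Ans90}).
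We include proofs of both.
Passing from a shattered set to a full Venn diagram is Assouad's duality argument~\cite{Ass83}, and our trace computation is a variant of a familiar way of bounding rank (see~\cite{Alo09}).
Closest in spirit is the work of Gupta, Lee, and Li~\cite{GLL19}, who count small cuts in a graph through the Venn diagrams of their vertex sets.
What is new here is the combination of a dimension bound with Heller's bound, which controls the Venn diagrams of short vectors for every TU matrix.

\section{Our Results}

\subsection{Isolation for totally unimodular faces}

Throughout, $E=\{1,\dots,m\}$ with $m\ge2$.
For a nonempty family $\B\subseteq 2^E$, let $P(\B)\subseteq\R^E$ be the convex hull of the indicator vectors of its members.
Faces are nonempty, and $P(\B)$ counts as a face of itself.
A weight assignment $w\in\Z^E$ is \emph{isolating} for $\B$ if exactly one $B\in\B$ minimizes $w(B):=\sum_{e\in B}w(e)$.
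A matrix is \emph{totally unimodular} if all of its minors lie in $\{-1,0,1\}$.

\begin{definition}[TU faces]
A nonempty family $\B\subseteq2^E$ \emph{has TU faces} if the affine hull of every face $F$ of $P(\B)$ has the form $\set{x}{A_Fx=b_F}$, with $A_F$ a TU matrix and $b_F$ a real vector.
\end{definition}

\begin{theorem}[{\bf Main Result}, {\cite[Theorem 2.3]{GTV}}]
\label{thm:main}
Given $m$, one can construct a set $W$ of $m^{O(\log m)}$ weight assignments on $E$, with weights bounded by $m^{O(\log m)}$, that contains an isolating assignment for every family $\B\subseteq 2^E$ with TU faces.
\end{theorem}

\subsection{Counting short lattice vectors}

We write $\norm{\cdot}$ for the $\ell_1$-norm.
For a lattice $L\subseteq\Z^E$, let $\lambda(L)$ be the least norm of a nonzero vector of $L$, with $\lambda(\{0\}):=\infty$.
For a face $F$, let $L_F$ be the lattice of integer vectors parallel to its affine hull.
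For a matrix $A$ with columns indexed by $E$, let $L(A):=\set{v\in\Z^E}{Av=0}$.
The first step is the following form of \cite[Theorem 2.4]{GTV}.

\begin{theorem}[Isolation from counting]
\label{thm:reduction}
Given $m$ and an integer $N\ge1$, one can construct a set $W$ of $(mN)^{O(\log m)}$ weight assignments, with weights bounded by $(mN)^{O(\log m)}$, that contains an isolating assignment for every nonempty $\B\subseteq2^E$ satisfying
\[
\abs{\set{v\in L_F}{\norm{v}<2\lambda(L_F)}}\le N\qquad\text{for all faces $F$ of $P(\B)$.}
\]
\end{theorem}

\noindent
The second step is the count, for which we give a new proof.

\begin{theorem}[Short vectors in TU lattices]
\label{thm:count}
Let $\alpha\ge1$, and let $t$ be a positive integer with $2^t>1+(\alpha t)^4$.
If $A$ is a TU matrix with $m$ columns and $L(A)\neq\{0\}$, then
\[
\abs{\set{v\in L(A)}{\norm{v}\le\alpha\,\lambda(L(A))}}~\le~(2\alpha+1)^{\alpha^2}\,(m+1)^{2^t}.
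\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\B$ has TU faces, then $L_F=L(A_F)$ for every face $F$.
Since $2^{22}>1+44^4$, we may take $\alpha=2$ and $t=22$ in Theorem~\ref{thm:count}.
Thus $\B$ satisfies the condition of Theorem~\ref{thm:reduction} with a number $N=m^{O(1)}$ that depends only on $m$.
\end{proof}

\subsection{Bounded subdeterminants}

Small changes to the proof give a more general statement, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[Faces with bounded subdeterminants]
\label{thm:delta}
For every fixed integer $\Delta\ge1$, Theorem~\ref{thm:main} remains true if the $A_F$ are allowed to be integer matrices whose minors all have absolute value at most~$\Delta$.
\end{theorem}

\section{From Counting to Isolation: Proof of Theorem~\ref{thm:reduction}}
\label{sec:reduction}

As in~\cite{GTV}, we pass to smaller and smaller faces, and in each round we double a lower bound on the length of the shortest lattice vector.
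The weights for a single round are the standard polynomial fingerprints.

Let $\ell$ be the integer with $m<2^\ell\le 2m$.
By Bertrand's postulate, there is a prime $p$ with $2mN<p\le4mN$.
For $a\in\{0,\dots,p-1\}$, define $w_a(e):=a^e \bmod p$.
Put
\[
W:=\Bigl\{\,\sum_{i=1}^{\ell}(mp)^{\ell-i}\,w_{a_i}\Bigm| a_1,\dots,a_\ell\in\{0,\dots,p-1\}\Bigr\}.
\]
This set has at most $p^\ell$ members, all weights are less than $(mp)^\ell$, and it can be listed in time $(mN)^{O(\log m)}$.

Fix a family $\B$ as in the theorem.
A choice of $a_1,\dots,a_\ell$ determines a chain of faces: $F_0:=P(\B)$, and $F_i$ is the face of $F_{i-1}$ on which $\langle w_{a_i},x\rangle$ is minimum.

\begin{claim}
One can choose $a_1,\dots,a_\ell$ so that $\lambda(L_{F_i})\ge2^i$ for $i=0,\dots,\ell$.
\end{claim}

\begin{proof}
The case $i=0$ is trivial.
Suppose that $\lambda(L_{F_{i-1}})\ge2^{i-1}$, and let $X$ be the set of nonzero $v\in L_{F_{i-1}}$ with $\norm{v}<2^i$.
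Then $\abs{X}\le N$.
Each $v\in X$ has $\norm{v}<2m<p$, so $\sum_{e}v_ez^e$ is a nonzero polynomial over $\F_p$ of degree at most $m$.
Together these polynomials have at most $mN<p$ roots.
Choose $a_i$ to be none of these roots, so that $\langle w_{a_i},v\rangle\ne0$ for all $v\in X$.
As $\langle w_{a_i},x\rangle$ is constant on $F_i$, the lattice $L_{F_i}\subseteq L_{F_{i-1}}$ is orthogonal to $w_{a_i}$.
Hence it contains no vector of $X$.
\end{proof}

\noindent
Two distinct vertices of $F_\ell$ would differ by a vector of $L_{F_\ell}$ of norm at most $m<2^\ell$.
So $F_\ell$ is a single vertex.
Let $w\in W$ be the assignment given by $a_1,\dots,a_\ell$.
For each $B\in\B$, the numbers $w_{a_1}(B),\dots,w_{a_\ell}(B)$ lie in $\{0,\dots,mp-1\}$, so they are the digits of $w(B)$ in base $mp$.
Minimizing $w(B)$ means minimizing these digits lexicographically, and this selects exactly the vertex $F_\ell$.
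Thus $w$ is isolating for $\B$.
\qed

\section{Proof Overview of Theorem~\ref{thm:count}}

It helps to think first of a graph of girth $\lambda$, and of $t$ cycles in it of length at most $\alpha\lambda$.
Their union has at most $\alpha t\lambda$ edges and no cycle shorter than $\lambda$.
This forces its cycle space to have small dimension.
The union is then a subdivision of a small graph, and all edges on one subdivided edge lie on the same cycles.
So for large $t$, most of the $2^t$ cells in the Venn diagram of the cycles are empty.

Both steps have a counterpart for any TU matrix.
The kernel vectors supported on a set of at most $\alpha t\lambda$ coordinates form a space of dimension $d\le(\alpha t)^2$ (Lemma~\ref{lem:dimension}).
On this space there are at most $1+d^2$ distinct coordinates up to sign (Lemma~\ref{lem:heller}).
Hence the Venn diagram of the supports of $t$ short vectors has at most $1+(\alpha t)^4$ nonempty cells.
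If there were too many short vectors, the Sauer--Shelah lemma would provide $t$ of them for which all $2^t$ cells are nonempty.

\paragraph{Organization of the remaining sections.}
Section~\ref{sec:prelim} collects the classical tools, and Section~\ref{sec:count} proves Theorem~\ref{thm:count}.
Theorem~\ref{thm:delta} is proved in Appendix~\ref{sec:delta}.

\section{Set Systems and Totally Unimodular Matrices}
\label{sec:prelim}

\subsection{Two textbook facts}

A family $\cS$ of sets \emph{shatters} a set $S$ if every subset of $S$ equals $C\cap S$ for some $C\in\cS$.
The largest size of a shattered set is the \emph{VC dimension} of $\cS$.

\begin{fact}[Sauer--Shelah lemma~\cite{Sau72,She72}]
\label{fac:sauer}
A family of subsets of an $n$-element set that shatters no set of size $k$ has at most $\sum_{i<k}\binom{n}{i}\le(n+1)^{k}$ members.
\end{fact}

\begin{fact}[Hoffman--Kruskal, see {\cite[Chapter 19]{Sch86}}]
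\label{fac:integral}
If $A$ is TU and $l,u$ are integer vectors, then all vertices of the polytope $\set{y}{Ay=0,\ l\le y\le u}$ are integral.
\end{fact}

\subsection{Heller's bound}

Fix a TU matrix $A$ with columns indexed by $E$.
For $U\subseteq E$, define
\[
V_U:=\set{x\in\R^E}{Ax=0,\ \supp(x)\subseteq U}.
\]
Call $e,f\in E$ \emph{$U$-equivalent} if $x_e=x_f$ for all $x\in V_U$, or $x_e=-x_f$ for all $x\in V_U$.

\begin{lemma}[Heller~\cite{Hel57}]
\label{lem:heller}
If $d=\dim V_U$, then $U$-equivalence has at most $1+d^2$ classes.
\end{lemma}

\begin{proof}
We first parametrize $V_U$ by a TU matrix.
Delete from $A$ the columns outside $U$, and then any redundant rows.
After reordering the columns we have a matrix $[A_1~A_2]$, where $A_1$ is invertible (possibly empty) and $A_2$ has $d$ columns.
Put $D:=A_1^{-1}A_2$.
Then
\begin{equation}
\label{eq:G}
V_U=\set{Gz}{z\in\R^d},\qquad\text{where } G:=\begin{pmatrix}-D\\ I_d\\ 0\end{pmatrix}
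\end{equation}
and the zero rows correspond to $E\setminus U$.
Up to sign, each minor of $D$ is a maximal minor of $[I~D]$, that is, a maximal minor of $[A_1~A_2]$ divided by $\det A_1=\pm1$.
So $D$ is TU, and hence so is~$G$.

Any two rows of $G$ are equal or opposite on the intersection of their supports, since otherwise $G$ would have a $2\times2$ minor $\pm2$.
In particular, rows with the same support belong to $U$-equivalent elements.
It remains to count the supports of the rows.

Suppose that these supports shatter a set of three columns.
Then on these columns there are four rows with support patterns $111$, $110$, $101$ and $011$.
Negate columns so that the first row becomes $(1,1,1)$.
By the previous paragraph, the other three rows become $\pm(1,1,0)$, $\pm(1,0,1)$ and $\pm(0,1,1)$.
Their determinant is $\pm2$, a contradiction.
By Fact~\ref{fac:sauer}, there are at most $1+d+\binom d2\le1+d^2$ supports.
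\end{proof}

\section{A Bound on the Number of Short Vectors: Proof of Theorem~\ref{thm:count}}
\label{sec:count}

Let $A$, $\alpha$ and $t$ be as in the theorem, and put $\lambda:=\lambda(L(A))$.

\subsection{Small support forces small dimension}

A standard rounding argument carries the lower bound $\lambda$ over from integer vectors to real vectors.

\begin{lemma}
\label{lem:spread}
If $x\in\R^E$ and $Ax=0$, then $\lambda\,\abs{x_e}\le\norm{x}$ for every $e\in E$.
\end{lemma}

\begin{proof}
We may assume that $x_e\neq0$ and, by scaling, that $x_e=1$.
The polytope
\[
Q:=\set{y}{Ay=0,\ \lfloor x\rfloor\le y\le\lceil x\rceil},
\]
with rounding taken coordinatewise, contains $x$ and lies in one closed orthant.
Thus $\norm{\cdot}$ is linear on $Q$, and some vertex $y$ of $Q$ has $\norm{y}\le\norm{x}$.
This vertex is integral by Fact~\ref{fac:integral}, and it is nonzero because $y_e=1$.
So $\lambda\le\norm{y}\le\norm{x}$.
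\end{proof}

\begin{lemma}
\label{lem:dimension}
For every $U\subseteq E$, we have $\dim V_U\le(\abs{U}/\lambda)^2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the matrix of the orthogonal projection onto $V_U$, and let $x\in V_U$ be its $e$-th column.
Since $\Pi=\Pi^{\mathsf T}\Pi$, we have $x_e=\Pi_{ee}=\sum_f x_f^2$.
Lemma~\ref{lem:spread} and the Cauchy--Schwarz inequality give
\[
\lambda^2\,\Pi_{ee}^2~\le~\norm{x}^2~\le~\abs{U}\sum_f x_f^2~=~\abs{U}\,\Pi_{ee}.
\]
Hence $\Pi_{ee}\le\abs{U}/\lambda^2$.
As $\Pi_{ee}=0$ for $e\notin U$, we get $\dim V_U=\operatorname{tr}\Pi\le\abs{U}^2/\lambda^2$.
\end{proof}

\subsection{Supports of short vectors}

Call $v\in L(A)$ \emph{short} if $\norm{v}\le\alpha\lambda$, and let $\cS$ be the family of supports of short vectors.
Since short vectors are integral, each member of $\cS$ has size at most $\alpha\lambda$.

\begin{lemma}
\label{lem:shatter}
The family $\cS$ shatters no set of size $2^t$.
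\end{lemma}

\begin{proof}
Suppose that it shatters such a set $S$, and label the elements of $S$ as $e_T$, for $T\subseteq\{1,\dots,t\}$.
For $i=1,\dots,t$, choose a short vector $v_i$ with
\[
\supp(v_i)\cap S=\set{e_T}{i\in T}.
\]
Let $U$ be the union of the supports of $v_1,\dots,v_t$.
Then $\abs{U}\le\alpha t\lambda$, so $\dim V_U\le(\alpha t)^2$ by Lemma~\ref{lem:dimension}.
If $T\ne T'$, then one of the vectors $v_i\in V_U$ vanishes at exactly one of $e_T$ and $e_{T'}$.
Thus no two elements of $S$ are $U$-equivalent.
Lemma~\ref{lem:heller} now gives $2^t\le1+(\alpha t)^4$, contrary to the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:shatter} and Fact~\ref{fac:sauer}, we have $\abs{\cS}\le(m+1)^{2^t}$.
Fix $U\in\cS$.
By Lemma~\ref{lem:dimension} we have $\dim V_U\le\alpha^2$, so the vectors of $V_U$ are determined by some fixed set of at most $\alpha^2$ coordinates.
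By Lemma~\ref{lem:spread}, each coordinate of a short vector is an integer in $[-\alpha,\alpha]$.
Hence at most $(2\alpha+1)^{\alpha^2}$ short vectors have support $U$.
\end{proof}

\noindent
This also completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Proof of Theorem~\ref{thm:delta}}
\label{sec:delta}

Let $A$ be an integer matrix whose minors have absolute value at most $\Delta$, with $\lambda:=\lambda(L(A))<\infty$.
Total unimodularity entered our count only through Lemmas~\ref{lem:heller} and~\ref{lem:spread}, so we adapt these two.
For the first we quote the following extension of Heller's bound.

\begin{fact}[Lee, Paat, Stallknecht, and Xu~\cite{LPSX}]
\label{fac:LPSX}
An integer matrix with $d$ columns and rank $d$, whose $d\times d$ minors have absolute value at most $\Delta$, has at most $\Delta^2(d^2+d)/2$ distinct nonzero rows up to sign.
\end{fact}

\paragraph{Lemma~\ref{lem:heller} holds with the bound $1+\Delta^2d^2$.}
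We may assume that $d\ge1$.
Define $A_1$, $A_2$ and $G$ as for~\eqref{eq:G}, let $A_1$ have order $r$, and put $\delta:=\abs{\det A_1}\le\Delta$.
The computation following~\eqref{eq:G} shows that the minors of $G$ have absolute value at most $\Delta/\delta$.
The lattice $\set{z\in\Z^d}{A_2z\in A_1\Z^r}$ is the kernel of a homomorphism from $\Z^d$ to the group $\Z^r/A_1\Z^r$ of order $\delta$.
So it has a $d\times d$ basis matrix $H$ with $1\le\abs{\det H}\le\delta$.
Then $GH$ is an integer matrix with column space $V_U$, and its $d\times d$ minors have absolute value at most $\Delta$.
Apply Fact~\ref{fac:LPSX} to $GH$.

\paragraph{Lemma~\ref{lem:spread} holds with $\lambda/\Delta$ in place of $\lambda$.}
Take the vertex $y$ from its proof.
The non-integer coordinates of $y$ lie strictly between their bounds, so the corresponding columns of $A$ are linearly independent.
By Cramer's rule, $qy$ is integral for some integer $1\le q\le\Delta$.
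Hence $\lambda\le q\norm{y}\le\Delta\norm{x}$.

\medskip\noindent
The proof of Lemma~\ref{lem:dimension} now gives $\dim V_U\le(\Delta\abs{U}/\lambda)^2$, and Lemma~\ref{lem:shatter} holds for any positive integer $t$ with $2^t>1+\Delta^2(\Delta\alpha t)^4$.
As before, the number of short vectors is at most
\[
(2\Delta\alpha+1)^{\Delta^2\alpha^2}\,(m+1)^{2^t}.
\]
For $\alpha=2$ and fixed $\Delta$ this is $m^{O(1)}$, and Theorem~\ref{thm:reduction} finishes the proof.
\qed

\end{document}
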